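\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of stable Boussinesq blowup]{A short proof of stable nearly
self-similar blowup of the 2D Boussinesq equations with boundary:
the case of $C^{1,\alpha}$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Hou proved, with computer assistance, that the 2D Boussinesq equations
on the half plane admit a stable, nearly self-similar blowup from smooth data of
finite energy. This paper is a partial result toward a simpler proof. We prove
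the same qualitative statement by hand, in a few pages, for $C^{1,\alpha}$ data
with $\alpha$ small. \emph{We do not reach smooth data.} Blowup in the
$C^{1,\alpha}$ class is also due to Chen and Hou. Our contribution is the proof,
in which a maximum principle on the boundary replaces the weighted Sobolev
stability analysis.
\end{abstract}

\maketitle

\section{Introduction}

Away from the symmetry axis, the 3D axisymmetric Euler equations are closely
modeled by the 2D Boussinesq equations
\begin{equation}\label{eq:bous}
\om_t+\uu\cdot\nabla\om=\theta_x,\qquad \theta_t+\uu\cdot\nabla\theta=0,\qquad
\uu=(u,v)=(-\psi_y,\psi_x),\qquad -\Delta\psi=\om .
\end{equation}
We pose them on the half plane $y>0$, with $\psi=0$ on the wall $y=0$. Luo and Hou
\cite{LH} observed numerically that an Euler singularity forms at a hyperbolic
point on the wall, and Chen and Hou \cite{CH1,CH2} proved that this happens.
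Their main theorem \cite[Theorems 1 and 3]{CH2} gives smooth data of finite energy
for \eqref{eq:bous}, with $\om$ odd and $\theta$ even in $x$, whose solution blows
up in finite time. The rescaled solution stays near an approximate profile, and
this behavior is stable in a weighted $L^\infty$ and H\"older norm. The profile is
computed numerically, and the stability inequalities are verified by interval
arithmetic.

We set out to give a simpler proof of that theorem and have succeeded only in
part. Our result is stated informally below and precisely in
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:informal}
For every sufficiently small $\al>0$ there are compactly supported data
$\om_0\in C^\al$ and $\theta_0\in C^{1,\al}$, respectively odd and even in $x$,
smooth for $x\ne0$ and of finite energy, for which the solution of
\eqref{eq:bous} blows up in finite time. After dynamic rescaling, the solution
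stays close to an explicit profile up to the blowup time. The blowup persists
for all data near this profile in a weighted $L^\infty$ and H\"older norm.
\end{thm}

This falls short of \cite{CH1,CH2} in three ways. Most importantly, the data are
not smooth on the line $x=0$. Second, our profile and norm are not theirs, so we
say nothing about their numerical constants. Third, we do not treat the Euler
equations \cite[Theorem 2]{CH2}. For smooth data we obtain only arbitrarily
large growth in bounded time (Corollary~\ref{cor:smooth}).

We explain the idea on the leading order model of \cite{CH0}. In the variable
$z=|(x,y)|^\al$, let $W$ and $H$ stand for constant multiples of $\om/x^\al$ and
$\theta_x/x^\al$, and let $A$ be the strain. The model is
\[
W_t=H,\qquad H_t=AH,\qquad A=\int_z^\infty W\,dz' .
\]
It has a self-similar solution with $A=3/(T-t+z)$, for which $H=\frac23AW$. For
an arbitrary solution, consider the defect $N=H-\frac23AW$. Since
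$\int_z^\infty AW\,dz'=A^2/2$, we have $A_t=A^2/3+\int_z^\infty N\,dz'$, and hence
\begin{equation}\label{eq:toy}
N_t=\tfrac13AN-\tfrac23W\int_z^\infty N\,dz' .
\end{equation}
In self-similar variables, and with a power weight, the local term in
\eqref{eq:toy} dominates the nonlocal one. A maximum principle therefore keeps
$N$ small, and this controls the strain at the origin. Once that number is known,
information only travels outward, and Gr\"onwall's inequality in the radial
variable completes the estimate. For the full equations we run this argument on
the wall, and pass to the interior by a single H\"older estimate.

The closest earlier work is \cite{CH0}, which first proved blowup for
\eqref{eq:bous} with $C^{1,\al}$ data. The model above and its self-similar
solution come from there. That paper also proves convergence to an exact profile
and treats the Euler equations, and Chen \cite{Chen} later made the data smooth
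away from one point. The stability proof in \cite{CH0} uses weighted $L^2$
coercivity estimates for the coupled linearized operator, followed by higher
order weighted Sobolev estimates. We need neither, and we use no result of
\cite{CH0,CH1,CH2}.

Several of our tools are borrowed. The small parameter $\al$ and the variable $z$
are Elgindi's \cite{Elg}, and the integration leading to \eqref{eq:toy} is the one
that solves his scalar model. The leading term of the velocity goes back to
Kiselev and \v Sver\'ak \cite{KS}. Scale invariant H\"older norms were used for
\eqref{eq:bous} by Elgindi and Jeong \cite{EJ}. Extracting damping from an outgoing
flow in singularly weighted $L^\infty$ and H\"older norms is the method of
\cite{CH1}. Lemma~\ref{lem:partial} is a known partial Schauder estimate
\cite{TW,DK}. We have not seen \eqref{eq:toy} used before.

For smooth data, recent analytic proofs of blowup use multiscale cascades, a
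method developed in \cite{CMZ}. See \cite{OAI,ABC} for the Euler equations, and
\cite{SWZ} for the axisymmetric case and an account of the Boussinesq results on
$\mathbb T^2$ and $\R^2$. These concern a different mechanism. Huang and Li
\cite{HL} gave an analytic proof of self-similar blowup, with finite
codimensional stability, for the 1D Hou--Luo model. We know of no proof of the
full theorem of \cite{CH1,CH2} that avoids computer assistance.

Section~\ref{sec:frame} sets up the problem and reduces it to three lemmas. We
estimate the velocity in Section~\ref{sec:vel}, prove stability in
Section~\ref{sec:stab}, and construct the blowup solution in
Section~\ref{sec:blowup}.

\section{The analytic framework}\label{sec:frame}

Throughout, $\gamma=1/80$ and $0<\al\le\gamma$. Implicit constants are absolute;
in particular they do not depend on $\al$. We identify $p=(x,y)$ with
$x+iy=r(\cos\beta+i\sin\beta)$. By symmetry we work in
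$Q=\{x,y\ge0\}\setminus\{0\}$, and we call $\{x=0\}$ the axis. The stream function
is
\begin{equation}\label{eq:green}
\psi(p)=\int_Q G(p,q)\,\om(q)\,dq,\qquad
G(p,q)=\frac1{2\pi}\log\Big|\frac{p^2-\bar q^2}{p^2-q^2}\Big| .
\end{equation}

\subsection{Dynamic rescaling formulation}
Given functions $c_\om(s)$ and $c_l(s)$, put
\[
C_\om=\exp\int_0^sc_\om,\qquad C_l=\exp\Big(-\int_0^sc_l\Big),\qquad
t=\int_0^sC_\om .
\]
Then $(\om,\theta)$ solves \eqref{eq:bous} exactly when the rescaled functions
$C_\om\,\om(C_lp,t)$ and $C_\om^2C_l^{-1}\theta(C_lp,t)$, which we again call $\om$
and $\theta$, solve
\begin{equation}\label{eq:dyn}
D\om=c_\om\om+\theta_x,\qquad D\theta=(c_l+2c_\om)\theta,\qquad
D=\partial_s+(c_lp+\uu)\cdot\nabla .
\end{equation}
These equations are understood along characteristics. We choose
\begin{equation}\label{eq:normal}
c_\om=2+u_x(0),\qquad \al c_l=4+(1-\al)u_x(0).
\end{equation}

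\subsection{The approximate profile and the energy}
Let
\[
R=r^\al,\qquad m=1+R,\qquad B=R/m,\qquad \kappa=\pi\al(2+\al)/4 .
\]
The approximate profile is
\[
\bar\om=3\kappa\,x^\al m^{-2},\qquad
\bar\theta=\frac{6\kappa}{1+\al}\,x^{1+\al}m^{-3}.
\]
We describe a nearby pair by three functions $\vp_1,\vp_2,\vp_3$ on $Q$:
\begin{equation}\label{eq:ansatz}
\begin{gathered}
\om=3\kappa x^\al w,\qquad \nabla\theta=6\kappa x^\al(e,f),\\
m^2w=1+R^{1/4}\vp_1,\qquad m^3e=1+R^{1/4}\vp_2,\qquad m^3f=R^{1/4}\vp_3 .
\end{gathered}
\end{equation}
The complex logarithm maps $Q$ onto the strip $\R\times[0,\pi/2]$. We use the
distance $d(p,q)=|\log p-\log q|$ and the norms
\[
[g]=\sup_{p\ne q}\frac{|g(p)-g(q)|}{d(p,q)^\gamma},\qquad
\|g\|=\|g\|_\infty+[g],\qquad E=\|\vp_1\|+\|\vp_2\|+\|\vp_3\| .
\]
A pair $(\om,\theta)$ with $\theta\in C^1$ is \emph{admissible} if $E<\infty$ and
$\vp_3=0$ on the axis. A solution is admissible if it is admissible at each time
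and the $\vp_i$ are continuous in $(p,s)$. We will see that
$E(\bar\om,\bar\theta)\les\al$, so a small $E$ means closeness to the profile.
Closeness in the same norm with exponent $1/2$ in place of $\gamma$ is a stronger
condition.

\begin{thm}\label{thm:main}
There are absolute constants $\al_0,E_*>0$ with the following property. Let
$0<\al\le\al_0$, let $(\om_0,\theta_0)$ be admissible with $E(0)\le E_*$, and put
$\e=E(0)+\al^\gamma$. Then \eqref{eq:dyn}--\eqref{eq:normal} has an admissible
solution for all $s\ge0$, and
\begin{equation}\label{eq:main}
E(s)+|c_\om+1|+|\al c_l-1|\les\e .
\end{equation}
The corresponding solution of \eqref{eq:bous} is defined on $[0,T)$ with
$T=1+O(\e)$. It satisfies $\om(t),\nabla\theta(t)\in C^\al$ and
\begin{equation}\label{eq:rates}
C_\om=(1+O(\e))(T-t),\qquad C_l=C_\om^{(1+O(\e))/\al},\qquad
\|\om(t)\|_\infty\asymp\frac{\al}{T-t}.
\end{equation}
If the data are compactly supported, this solution has finite energy for $t<T$,
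and it is unique among finite energy solutions with Lipschitz $\uu$ and $\theta$.
There are compactly supported admissible data, smooth for $x\ne0$, with
$E(0)\les\al$.
\end{thm}

\subsection{The main steps in the proof}
The first step isolates the strain. Define the angular average
$\langle w\rangle=(2+\al)\int_0^{\pi/2}w\sin\beta\cos^{1+\al}\beta\,d\beta$, which
has total mass one, and set
\[
a(R)=\int_R^\infty\langle w\rangle\,dR',\qquad a_0=a(0),\qquad \nu=a_0-1 .
\]

\begin{lem}\label{lem:vel}
Let $\om$ be as in \eqref{eq:ansatz} with $\|\vp_1\|\le1$. Then
\[
u_x=-v_y=-3a+\al Bh_1,\qquad u_y=\al Bh_2,\qquad u/x=-3a+\al Bh_3,\qquad
v_x=u_y-\om,
\]
where $\|h_i\|\les1$ and $h_2=0$ on the axis.
\end{lem}

In particular $u_x(0)=-3a_0$, and \eqref{eq:normal} becomes
\begin{equation}\label{eq:c}
c_\om=2-3a_0=-1-3\nu,\qquad \al c_l=1-3\nu+3\al a_0 .
\end{equation}
In the next two lemmas $\delta$ is a small absolute constant and $\al\le\delta$.

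\begin{lem}\label{lem:stab}
If an admissible solution of \eqref{eq:dyn}--\eqref{eq:normal} satisfies
$E\le\delta$ on $[0,S]$, then $E+|\nu|\le C_0(E(0)+\al^\gamma)$ on $[0,S]$, where
$C_0$ is an absolute constant.
\end{lem}

\begin{lem}\label{lem:local}
There is an absolute $s_1>0$ such that, for all admissible data with
$E(0)\le\delta/2$, there is an admissible solution on $[0,s_1]$ with
$E\le\delta$.
\end{lem}

We will use $[gh]\le\|g\|_\infty[h]+[g]\|h\|_\infty$ and two further properties of
the norm:
\begin{align}
[g]&\le2M\al^\gamma &&\text{if $g=g(R)$ and $|g|+|Rg'|\le M$},\label{eq:radial}\\
\|g\cos^\al\beta\|&\le2\|g\| &&\text{if $g=0$ on the axis}.\label{eq:axis}
\end{align}
For the first, note that $|g(p)-g(q)|\le M\min(2,\al d)$. For the second, let $p$
be the one of the two points that is closer to the axis in angle, and let
$\tau=\pi/2-\beta(p)$. The values of $\cos^\al\beta$ at the two points differ by at
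most $\min(1,d/\tau)\le(d/\tau)^\gamma$, while $|g(p)|\le[g]\tau^\gamma$.

\section{Estimate of the velocity}\label{sec:vel}

The factor $x^\al$ has no H\"older bound that is uniform in $\al$. It does not
depend on $y$, however, so the following estimate applies.

\begin{lem}\label{lem:partial}
Let $h$ be supported in the disc of radius $16$ in $\R^2$, with $|h|\le1$ and
$|h(x,y)-h(x,y')|\le|y-y'|^\gamma$. Then
$\|\partial_y\nabla(-\Delta)^{-1}h\|_{C^\gamma(\R^2)}\les1$.
\end{lem}

\begin{proof}
For $j\ge0$, the $j$-th Littlewood--Paley piece of
$\partial_y\nabla(-\Delta)^{-1}$ has kernel $2^{2j}K(2^j\cdot)$, with a fixed
Schwartz function $K$. Its symbol vanishes when the second frequency is zero, so
$K$ has integral zero on every vertical line. In the convolution evaluated at
$(x,y)$ we may therefore replace $h(q)$ by $h(q)-h(q_1,y)$, and the result is
$O(2^{-j\gamma})$. The low frequency part and its gradient are
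$O(\|h\|_{L^1})$. The dyadic characterization of $C^\gamma$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vel}]
The identity for $v_x$ is $-\Delta\psi=\om$, and $u_y=0$ on the axis because $u=0$
there. By the choice of $\kappa$, polar coordinates give
\[
A(r):=\frac4\pi\int_{Q\cap\{|q|>r\}}\frac{q_1q_2}{|q|^4}\,\om(q)\,dq=3a(R).
\]
We can also write
\begin{equation}\label{eq:omB}
\om=\al B\,g\cos^\al\beta,\qquad g=\frac{3\kappa}{\al}\,mw,\qquad \|g\|\les1 .
\end{equation}

Fix $r_0>0$, dilate so that $r_0$ becomes $1$, and divide $\om$ by the value of
$\al B$ at $r_0$. Since $|r\partial_r\log B|\le\al$, the new vorticity satisfies
$|\om|\les\max(r,r^{-1})^\al$. On $\frac18\le r\le16$ it equals $x^\al$ times a
function bounded in the ordinary $C^\gamma$ norm. It suffices to show that
\begin{equation}\label{eq:three}
\psi_{xy}-A,\quad \psi_{yy},\quad \psi_y/x-A
\quad\text{are bounded in }C^\gamma\big(Q\cap\{\tfrac12\le r\le2\}\big).
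\end{equation}
Indeed, this bounds $\|h_i\|_\infty$ and the difference quotients with
$d\le\frac12$. The remaining quotients are controlled by $\|h_i\|_\infty$.

Use a smooth radial partition of unity to write
$\om=\om_{\rm in}+\om_{\rm mid}+\om_{\rm out}$, with supports in $r\le\frac14$,
$\frac18\le r\le16$ and $r\ge8$. Split $\psi$ accordingly, and extend all these
functions to $\R^2$ so that they are odd in each variable.

The function $\psi_{\rm in}$ is harmonic and bounded on $\frac13<r<3$. Expanding
the logarithm in \eqref{eq:green}, we get
\[
G(p,q)=\frac4\pi\,xy\,\frac{q_1q_2}{|q|^4}+O(|q|^{-4})
\qquad\text{for }|p|\le4,\ |q|\ge8 .
\]
Hence $\psi_{\rm out}-A_{\rm out}\,xy$ is harmonic and bounded on $r<4$, where
$A_{\rm out}=\frac4\pi\int_Qq_1q_2|q|^{-4}\om_{\rm out}\,dq$. Both harmonic
functions are odd in $x$, so their contributions to \eqref{eq:three} are bounded
in the Lipschitz norm. The same is true of $A-A_{\rm out}$.

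Finally, use a smooth angular partition to write $\om_{\rm mid}=\om'+\om''$, where
in $Q$ the two pieces are supported in $\beta\ge\pi/6$ and $\beta\le\pi/3$. The
extension of $\om'$ vanishes near the wall, so it is $C^\gamma$ in $y$, uniformly
in $x$. Lemma~\ref{lem:partial} bounds $\psi'_{xy}$ and $\psi'_{yy}$ in
$C^\gamma(\R^2)$. The extension of $\om''$ vanishes near the axis, so it is
$C^\gamma$ in $x$, uniformly in $y$. The same lemma, with the variables exchanged,
bounds $\psi''_{xy}$ and $\psi''_{xx}$. Then $\psi''_{yy}=-\om''-\psi''_{xx}$ is
bounded in $C^\gamma(Q)$. The last function in \eqref{eq:three} is handled by
\[
\partial_y\psi_{\rm mid}(x,y)/x=\int_0^1\partial_{xy}\psi_{\rm mid}(\lambda x,y)\,d\lambda .
\qedhere
\]
\end{proof}

\section{Nonlinear stability}\label{sec:stab}

In this section we prove Lemma~\ref{lem:stab}. We assume $\al\le\delta$ and
$E\le\delta$ on $[0,S]$, and write $\e=E(0)+\al^\gamma$. The implicit constants do
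not depend on $\delta$, which we take as small as needed.

\subsection{The equations for the perturbation}\label{sec:eqs}
From \eqref{eq:ansatz},
\[
a_0-a=B+I,\qquad I(R)=\int_0^R\frac{z^{1/4}\langle\vp_1\rangle}{(1+z)^2}\,dz,
\qquad \nu=I(\infty)=O(\delta).
\]
Thus $|a|\le1+C\delta$, and Lemma~\ref{lem:vel} gives $|\nabla\uu|\le4$ in
operator norm. In the coordinate $\log p$, the characteristics have velocity
$c_l+(u+iv)/p$, which is tangent to the boundary of the strip. Since $\uu(0)=0$,
its Lipschitz constant is at most $2\|\nabla\uu\|_\infty\le8$. Taking its real
part and using \eqref{eq:c}, we get
\[
\Lambda:=D\log R=1-3\nu+\al h_4,\qquad \|h_4\|\les1 .
\]
Put $\sigma=\al(u/x+3a_0)=\al(3B+3I+\al Bh_3)$. We differentiate the equation for
$\theta$ in \eqref{eq:dyn} and use $D\log x=c_l+u/x$ to obtain
\begin{equation}\label{eq:wef}
\begin{aligned}
Dw&=2(e-w)-\sigma w,\\
De&=-\big(3(a_0-a)+\al Bh_1+\sigma\big)e-v_xf,\\
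Df&=-\big(3(a_0+a)-\al Bh_1+\sigma\big)f-u_ye .
\end{aligned}
\end{equation}
Since $D\log m=\Lambda B$ and $1-B=1/m$, this is equivalent to
\begin{equation}\label{eq:phi}
\begin{aligned}
D\vp_1+k_1\vp_1&=R^{-1/4}g_1+2\vp_2/m,& k_1&=\Lambda/4+2/m-g_1,\\
D\vp_2+k_2\vp_2&=R^{-1/4}g_2-v_x\vp_3,& k_2&=\Lambda/4-g_2,\\
D\vp_3+k_3\vp_3&=-u_y(R^{-1/4}+\vp_2),& k_3&=\Lambda/4+6/m-g_3,
\end{aligned}
\end{equation}
where
\begin{align*}
g_1&=2(\Lambda-1)B-\sigma,\\
g_2&=3(\Lambda-1)B-3I-\al Bh_1-\sigma,\\
g_3&=3(\Lambda-1)B+3I-6\nu+\al Bh_1-\sigma .
\end{align*}

The functions $1/m$, $B$ and $R^{-1/4}B$ satisfy the hypothesis of
\eqref{eq:radial} with $M\les1$. The functions $I$ and $R^{-1/4}I$ satisfy it with
$M\les\delta$. It follows that $\|\sigma\|+\|R^{-1/4}\sigma\|\les\al$ and
$\|g_i\|_\infty\les\delta$. For $i=1,2,3$ and $j=1,2$ we then have
\begin{gather}
\Lambda\ge\tfrac12,\qquad k_i\ge\tfrac9{40},\qquad
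[k_i]+[R^{-1/4}g_j]\les\al^\gamma,\qquad \|R^{-1/4}g_j\|_\infty\les\delta,
\label{eq:c1}\\
R^{-1/4}\big(|g_1|+|g_2+3I|\big)\les|\nu|+\al,\label{eq:c2}\\
\|u_y\|+\|R^{-1/4}u_y\|\les\al,\qquad \|v_x\vp_3\|\les\al\|\vp_3\| .\label{eq:c3}
\end{gather}
The last bound uses $v_x=u_y-\om$, \eqref{eq:omB} and \eqref{eq:axis}. This is
where we need $\vp_3$ to vanish on the axis.

Suppose now that $D\vp+k\vp=F$ with $k\ge9/40$. Then
\begin{equation}\label{eq:transport}
\begin{aligned}
\|\vp(s)\|_\infty&\le\|\vp(0)\|_\infty
+\int_0^s\exp\big(\tfrac{s'-s}8\big)\,\|F\|_\infty\,ds',\\
[\vp(s)]&\le[\vp(0)]
+\int_0^s\exp\big(\tfrac{s'-s}8\big)\big([F]+[k]\,\|\vp\|_\infty\big)\,ds' .
\end{aligned}
\end{equation}
The first line follows by integrating along one characteristic. For the second,
take two characteristics $p(s)$ and $q(s)$. Their distance satisfies
$|\dot d|\le8d$, so $Y=|\vp(p)-\vp(q)|/d^\gamma$ obeys
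\[
\dot Y\le-\big(\tfrac9{40}-8\gamma\big)Y+[F]+[k]\,\|\vp\|_\infty,
\qquad \tfrac9{40}-8\gamma=\tfrac18 .
\]

Everything in this subsection remains true if $\uu$, $c_l$ and $c_\om$ are computed
from another vorticity $\om^\flat$ of the form \eqref{eq:ansatz} with
$\|\vp_1^\flat\|\le\delta$. In that case $a$, $I$ and $h_i$ refer to $\om^\flat$,
and $v_x=u_y-\om^\flat$.

\subsection{The H\"older estimate}
Apply \eqref{eq:transport} to the equations \eqref{eq:phi} in the order
$\vp_3,\vp_2,\vp_1$. By \eqref{eq:c1} and \eqref{eq:c3}, we first get
$\|\vp_3\|\les\e$ and then $[\vp_2]\les\e$. Since
$[\vp_2/m]\les[\vp_2]+\al^\gamma$, the same bound follows for $[\vp_1]$. Thus
\begin{equation}\label{eq:holder}
\|\vp_3\|+[\vp_2]+[\vp_1]\les\e\qquad\text{on }[0,S].
\end{equation}

\subsection{The maximum principle on the wall}
We now show that $|\nu|\les\e$. The wall is invariant under the flow, and on it
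$R=x^\al$ and $v_x=0$. In this subsection all functions are restricted to the wall
and regarded as functions of $R$. Define
\[
b=\int_R^\infty w\,dR',\qquad n=e-bw .
\]
The function $n$ is the rescaled defect of \eqref{eq:toy}. By \eqref{eq:ansatz},
\begin{equation}\label{eq:size}
|w-m^{-2}|\le Em^{-7/4},\quad |e-m^{-3}|\le Em^{-11/4},\quad
|b-m^{-1}|\les Em^{-3/4},\quad |n|\les Em^{-5/2}.
\end{equation}
The average $\langle\vp_1\rangle$ differs from the value of $\vp_1$ on the wall by
$O([\vp_1])$. Hence \eqref{eq:holder} gives
\begin{equation}\label{eq:ab}
|a-b|\les\e .
\end{equation}

We have $b=\frac{\al}{3\kappa}\int_x^\infty\om\,dx'/x'$, and the flow on the wall
stretches the measure $dx/x$ at the rate $u_x-u/x$. We write the integral in
Lagrangian coordinates and differentiate, which \eqref{eq:size} justifies. This
gives
\[
Db=(2-3a_0)b+2\int_R^\infty e\,dR'+\int_R^\infty(u_x-u/x)\,w\,dR' .
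\]
Since $\partial_Rb=-w$, we also have
$2\int_R^\infty e\,dR'=b^2+2\int_R^\infty n\,dR'$. Substituting these formulas and
\eqref{eq:wef} into $Dn=De-b\,Dw-w\,Db$, we find
\[
Dn=(b-3a_0-\sigma)\,n-2w\int_R^\infty n\,dR'+\mathcal R,
\]
where
\[
\mathcal R=\big(3(a-b)-\al Bh_1\big)e-\al w\int_R^\infty B(h_1-h_3)\,w\,dR' .
\]
By \eqref{eq:size} and \eqref{eq:ab}, $|\mathcal R|\les\e m^{-5/2}$.

Let $Z=m^{5/2}n$, and let $M$ be the supremum of $|Z|$ over the wall and over
$[0,S]$. It is finite by \eqref{eq:size}. We have $DZ+kZ=F$, where
\begin{gather*}
k=3a_0-b+\sigma-\tfrac52\Lambda B=\frac12+\frac3{2m}+O(\delta),\\
|F|\le\frac43\,m|w|\,M+C\e\le\Big(\frac4{3m}+2\delta\Big)M+C\e .
\end{gather*}
For small $\delta$ this implies $|F|\le k\big(\frac89M+C\e\big)$. Integrating along
characteristics, we obtain
\[
M\le\max\big(\|Z(0)\|_\infty,\ \tfrac89M+C\e\big).
\]
Since $\|Z(0)\|_\infty\les E(0)$, we conclude that $M\les\e$. As $R\to0$, both $w$
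and $e$ tend to $1$, so $Z\to1-b(0)$. Together with \eqref{eq:ab} this proves
\begin{equation}\label{eq:nu}
|\nu|\le|a_0-b(0)|+|b(0)-1|\les\e\qquad\text{on }[0,S].
\end{equation}

\subsection{The $L^\infty$ estimate}
We return to the whole quadrant. For $j=1,2$, let $M_j(R)$ be the supremum of
$|\vp_j(p,s)|$ over $|p|^\al\le R$ and $s\in[0,S]$. By \eqref{eq:c2}, \eqref{eq:c3}
and \eqref{eq:nu}, the first two right sides in \eqref{eq:phi} are
\[
2\vp_2/m+O(\e)\qquad\text{and}\qquad-3R^{-1/4}I+O(\e).
\]
Along every characteristic $R$ increases, and $ds\le2\,dR/R$. The first equation
therefore gives $M_1(R)\les\e+M_2(R)$. The second gives
\[
M_2(R)\les\e+\int_0^R\rho^{-5/4}\int_0^\rho\frac{z^{1/4}M_1(z)}{(1+z)^2}\,dz\,d\rho
\les\e+\int_0^R\frac{M_1(z)}{(1+z)^2}\,dz .
\]
Since $(1+z)^{-2}$ is integrable, Gr\"onwall's inequality yields $M_1+M_2\les\e$
for all $R$. Together with \eqref{eq:holder} and \eqref{eq:nu}, this proves
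Lemma~\ref{lem:stab}. \qed

\section{Construction of the solution and finite time blowup}\label{sec:blowup}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\mathcal K$ be the set of continuous functions $\vp^\flat$ on
$Q\times[0,s_1]$ with $\|\vp^\flat(s)\|\le\delta$ for all $s$. It is convex, and
closed under locally uniform convergence. Given $\vp^\flat\in\mathcal K$, let
$\om^\flat$ be the vorticity \eqref{eq:ansatz} with $\vp_1=\vp^\flat$. Compute
$\uu$, $c_l$ and $c_\om$ from $\om^\flat$, and solve the resulting linear system
\eqref{eq:dyn} by characteristics. The field $\nabla\uu$ is bounded and continuous,
so $\theta$ stays $C^1$.

By the last paragraph of Section~\ref{sec:eqs}, the functions $\vp_i$ of this
solution satisfy \eqref{eq:phi}, which is now a linear system of ordinary
differential equations on each characteristic. On triples with $\vp_3=0$ on the
axis, its right side has norm $O(1+E)$, by \eqref{eq:c1} and \eqref{eq:c3}. The
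condition on $\vp_3$ is preserved, because the axis is invariant and $u_y=0$ on
it. Picard iteration with \eqref{eq:transport} therefore shows that the solution
is admissible and that
\[
E(s)\le E(0)+C\int_0^s(1+E)\,ds' .
\]
If $s_1$ is a small multiple of $\delta$, then $E\le\delta$ on $[0,s_1]$. Thus
$\vp^\flat\mapsto\vp_1$ maps $\mathcal K$ to itself.

The image is equicontinuous in $(p,s)$, because $[\vp_1]$ and $D\vp_1$ are bounded
and the characteristics move in the strip with speed $O(1/\al)$. Hence the image
is relatively compact. The map is also continuous. Indeed, if a sequence converges
in $\mathcal K$, then $a_0$ and $\uu$ converge by dominated convergence, and
$\nabla\uu$ converges locally uniformly in $Q$ by the H\"older bounds of
Lemma~\ref{lem:vel}. The characteristics and the solutions then converge as well.
The Schauder--Tychonoff theorem gives a fixed point, which is the required
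solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $E_*\le\delta/2$ and $\al_0\le\delta$ with
$C_0(E_*+\al_0^\gamma)\le\delta/2$. Lemma~\ref{lem:local} gives a solution on
$[0,s_1]$. Whenever the solution exists on $[0,S]$ with $E\le\delta$,
Lemma~\ref{lem:stab} gives $E(S)\le\delta/2$, and Lemma~\ref{lem:local} extends it
to $[0,S+s_1]$. The solution is therefore global in $s$, and \eqref{eq:main}
follows from Lemma~\ref{lem:stab} and \eqref{eq:c}.

In physical time, $dC_\om/dt=c_\om=-1+O(\e)$ and $C_\om=1$ at $t=0$. Hence
$s\to\infty$ corresponds to $t\to T=1+O(\e)$, and the first two relations in
\eqref{eq:rates} follow. The rescaled vorticity is $O(\al)$ everywhere and is at
least $3\kappa(1-\delta)/4$ at $p=(1,0)$. This gives the third relation.

For the regularity, note that $\min(1,d(p,q))\les|p-q|/\max(|p|,|q|)$ and
$\al\le\gamma$. Hence $x^\al g$ has a finite $C^\al$ seminorm whenever
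$\|g\|<\infty$. This applies to $g=w,e,f$.

If the data are compactly supported, so is the solution for each $t<T$, because
the velocity is Lipschitz. By \eqref{eq:green}, $|\uu|=O(r^{-2})$ at infinity, so
the energy is finite. In velocity form, \eqref{eq:bous} reads
$\uu_t+\uu\cdot\nabla\uu+\nabla P=(0,-\theta)$. If $(\uu',\theta')$ is another
Lipschitz solution of finite energy, the usual energy estimate gives
\begin{equation}\label{eq:L2}
\frac{d}{dt}\big\|(\uu-\uu',\theta-\theta')\big\|_{L^2}^2\les
\big(1+\|\nabla\uu\|_\infty+\|\nabla\theta\|_\infty\big)
\big\|(\uu-\uu',\theta-\theta')\big\|_{L^2}^2 .
\end{equation}
This proves uniqueness.

It remains to construct compactly supported data. The profile
$(\bar\om,\bar\theta)$ has
\[
\bar\vp_1=0,\qquad
(\bar\vp_2,\bar\vp_3)=-\frac{3\al}{1+\al}\,R^{-1/4}B\cos\beta\,(\cos\beta,\sin\beta),
\]
so its energy is $O(\al)$. Let $\zeta$ be smooth, equal to $1$ on $[0,1]$ and to
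$0$ on $[2,\infty)$. Put $\zeta_L=\zeta(r/L)$ and
$(\om_0,\theta_0)=\zeta_L\,(\bar\om,\bar\theta)$. Then
$\vp_1=(\zeta_L-1)R^{-1/4}$ and
\[
(\vp_2,\vp_3)=(\vp_1,0)+\zeta_L(\bar\vp_2,\bar\vp_3)
+\frac{r\partial_r\zeta_L}{1+\al}\,R^{-1/4}\cos\beta\,(\cos\beta,\sin\beta).
\]
These data are admissible and smooth for $x\ne0$, and
$E(0)\les\al+L^{-\al/4}$. We take $L=\al^{-4/\al}$.
\end{proof}

For small $\al$ the data just constructed satisfy $E(0)<E_*$ and $T<2$, so
Theorem~\ref{thm:informal} follows. We also get a statement about smooth data,
which is much weaker than blowup.

\begin{cor}\label{cor:smooth}
For small $\al$ there is a sequence of $C_c^\infty$ data, with $\om$ odd and
$\theta$ even in $x$, which is bounded in $C^\al\times C^{1,\al}$ and has the
following property. For every $M$ and all large $j$, the $j$-th smooth solution
either breaks down before time $2$ or satisfies $\|\om_j(t)\|_\infty\ge M$ for some
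$t<2$.
\end{cor}

\begin{proof}
Multiply the data constructed above by $1-\zeta(j|x|)$. The resulting sequence is
smooth. It is bounded in $C^\al\times C^{1,\al}$, because
$|\om_0|+|\nabla\theta_0|\les|x|^\al$ and $|\theta_0|\les|x|^{1+\al}$. The initial
velocities and densities converge in $L^2$. Choose $t<T$ with
$\|\om(t)\|_\infty>M$. By \eqref{eq:L2}, along any subsequence of solutions that
exist up to time $t$, we have $\om_j(t)\to\om(t)$ in distributions. Hence
$\liminf\|\om_j(t)\|_\infty>M$ along it.
\end{proof}

The argument does not extend to the smooth case as it stands. Admissible data
behave like $3\kappa x^\al$ at the origin, so for $\al<1$ they cannot be
approximated by smooth data in our norm. For $\al=1$, the normalization
\eqref{eq:normal} is of the type used in \cite{CH2}, but the remainders $\al Bh_i$
in Lemma~\ref{lem:vel} are as large as the main term. They are then among the
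nonlocal terms that Chen and Hou estimate by computer, and we have no substitute
for that step.

\end{document}
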